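# A short proof that (−1)-curves detect the Bridgeland instability of line bundles on del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizuno and Yoshida proved that, on the del Pezzo surface of Picard rank three, the $(-1)$-curves detect whether a line bundle or its shift is stable, or semistable, for a divisorial stability condition. We give a short proof that works on every del Pezzo surface. We first change the polarization without changing the answer. For a suitable polarization, Riemann–Roch and the Hodge index theorem force a stable destabilizing object to have rank one.

## 1. Introduction

Let $X$ be a smooth complex projective surface, and let $D,H\in N^1(X)_{\mathbb R}$ with $H$ ample. The slope of a nonzero torsion-free sheaf $F$ is $c_1(F).H/\operatorname{rk}F$. Let $\mathcal T$ consist of the sheaves whose nonzero torsion-free quotients all have slope $>D.H$. Let $\mathcal F$ consist of the torsion-free sheaves whose nonzero subsheaves all have slope $\le D.H$. The *divisorial stability condition* $\sigma_{D,H}$ has heart and central charge
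$$
\mathcal A_{D,H}=\langle \mathcal F[1],\mathcal T\rangle,\qquad Z(G)=-\int_X e^{-(D+iH)}\operatorname{ch}(G).
$$
Its slope function is $\beta=-\operatorname{Re}Z/\operatorname{Im}Z\in(-\infty,+\infty]$.

For a line bundle $L$, let $T$ be whichever of $L$ and $L[1]$ lies in $\mathcal A_{D,H}$. For a $(-1)$-curve $E$, let $S_E\to T$ denote the natural morphism
$$
L(-E)\to L\quad\text{if }T=L,\qquad\qquad L(E)|_E\to L[1]\quad\text{if }T=L[1].
$$

**Theorem.** *Let $X$ be a del Pezzo surface, $L$ a line bundle, and $\sigma=\sigma_{D,H}$ a divisorial stability condition.*

1. *$T$ is not $\sigma$-stable if and only if, for some $(-1)$-curve $E$, the morphism $S_E\to T$ is a subobject in $\mathcal A_{D,H}$ and $\beta(S_E)\ge\beta(T)$.*
2. *$T$ is not $\sigma$-semistable if and only if the same holds with $\beta(S_E)>\beta(T)$.*

In Picard rank three this is the main theorem of Mizuno and Yoshida [MY, Theorem 0.2].

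### Previous results

Arcara and Bertram [AB] proved that $\mathcal O_X$ is stable when $D$ is proportional to $H$. Arcara and Miles [AM] conjectured that negative curves account for all instability of line bundles. They proved this for surfaces without negative curves, and for surfaces of Picard rank two with exactly one negative curve. In Picard rank three, two proofs were available. In both, the main work is to deal with destabilizing subobjects of higher rank.

* Mizuno and Yoshida [MY] choose a destabilizer of minimal rank and almost maximal degree. They follow an explicit path on its wall and apply Bertram's rank reduction at the endpoint. If the path meets a rank one wall, they need a second reduction, which rests on a separate theorem on the stability of $\mathcal O_E(k)$. They treat $L[1]$ by duality.

* Mäkelä [Mä, Theorem 1.1] proved that on any surface, instability is detected by an effective divisor $C$ with $C^2<0$. He takes a destabilizer of minimal rank, and the slope Harder–Narasimhan filtrations of it and of the kernel of its map to $L$. The Bogomolov inequality lifts each factor to an auxiliary Lorentzian space, where he proves an ordered partial-sum estimate. He also treats $L[1]$ by duality. Combining his theorem with [MY, Lemmas 2.6 and 2.7] gives the simplest previous proof we know.

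### What is new

Both of those proofs keep the ray of $H$ fixed. We move it to a position where a stable destabilizer, of rank $r$ and discriminant $\Delta$, satisfies
$$
r^2-1\le\Delta<3 .
$$
This inequality replaces the entire higher rank analysis. We use no slope Harder–Narasimhan filtration, rank reduction, wall equation, partial-sum estimate, stability of torsion sheaves, or derived dual. One argument covers $L$ and $L[1]$, and both stability and semistability.

The contribution is the proof. The extension to all del Pezzo surfaces comes at no extra cost, though it could also be deduced from [Mä] and the argument of [MY, Lemma 2.7]. We do not reprove Mäkelä's theorem for arbitrary surfaces.

The class $M$ and the functional $\Lambda$ below appear in [MY] and [Mä], and Lemma 5 is the rank one argument of [MY]. Lemma 2 is an instance of a general principle developed by Li [Li, §§1.2 and 2]. Lemma 3 uses the Zariski decomposition on a del Pezzo surface (cf. [BKS]). Lemma 4 is familiar from the theory of exceptional sheaves [DL, KO]. All five lemmas are proved here.

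## 2. Standard facts

We use Riemann–Roch, Serre duality, and the following.

**Stability conditions.** Each $\sigma_{D,H}$ is a stability condition with the support property, and the map $(D,H)\mapsto\sigma_{D,H}$ is continuous. This is the basic construction theorem ([Br2], [AB], [MS, Theorem 6.10]), and the Bogomolov inequality enters only through it. By the definition of the topology [Br1, §§6 and 8], the slicing $\mathcal P$ of $\sigma_{D,H}$ varies continuously for the distance
$$
d(\mathcal P,\mathcal P')=\sup_{G\ne0}\ \max_\pm\,|\phi^\pm_{\mathcal P}(G)-\phi^\pm_{\mathcal P'}(G)| .
$$
Here $\mathcal P(t)$ is the category of semistable objects of phase $t$, and $\phi^\pm(G)$ are the largest and smallest phases of the Harder–Narasimhan factors of $G$.

The stable objects of phase $t$ are the simple objects of the finite length abelian category $\mathcal P(t)$, and their endomorphisms are scalars. So every nonzero object $G$ of the heart has a stable subobject of phase $\phi^+(G)$ and a stable quotient of phase $\phi^-(G)$.

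**The Hodge index theorem.** Let $\mathrm{Pos}$ be the component of $\{x^2>0\}\subset N^1(X)_{\mathbb R}$ containing the ample classes.

* **(H1)** If $y\in\mathrm{Pos}$, then $x^2\le (x.y)^2/y^2$ for all $x$.
* **(H2)** If $x\neq0$ and $x^2\ge0$, then $x.y$ is nonzero and has the same sign for all $y\in\mathrm{Pos}$. In particular, $C.y>0$ if $C$ is a nonzero effective divisor with $C^2\ge0$.

**Del Pezzo surfaces.** From now on $-K_X$ is ample. Then $\chi(\mathcal O_X)=1$, $h^0(-K_X)>0$, and the Picard rank $\rho$ is at most $9$. Every integral curve of negative self-intersection is a $(-1)$-curve.

## 3. Proof of the Theorem

Tensoring with $L^{-1}$ identifies $\sigma_{D,H}$ with $\sigma_{D-c_1(L),H}$, so we may assume $L=\mathcal O$. In any of the hearts $\mathcal A_{D,H}$ we have:

> $(*)$ A subobject of $\mathcal O$ is a torsion-free sheaf $F$. A quotient of $\mathcal O[1]$ is $F[1]$ for a torsion-free sheaf $F$.

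Indeed, take cohomology sheaves. A subobject $F\subset\mathcal O$ with quotient $Q$ has $\mathcal H^{-1}(F)=0$, and it is an extension of a subsheaf of $\mathcal O$ by $\mathcal H^{-1}(Q)\in\mathcal F$. A quotient of $\mathcal O[1]$ has $\mathcal H^0=0$, so it lies in $\mathcal F[1]$.

Suppose first that $D.H=0$. Then $T=\mathcal O[1]$, and $\operatorname{Im}Z$ vanishes on $T$ and hence on its subobjects. Let $G\subset T$ be a proper subobject, with quotient $F[1]$. The map $\mathcal O\to F$ is nonzero, hence injective, so $G=F/\mathcal O$ is a sheaf. A sheaf in $\mathcal T$ with $\operatorname{Im}Z=0$ has finite support. Therefore $\operatorname{Hom}(G,\mathcal O[1])=H^1(G\otimes K_X)^*=0$, and $G=0$. Thus $T$ is stable and no $S_E$ is a subobject, as the Theorem asserts.

From now on $D.H\ne0$. Put $\varepsilon=1$ if $T=\mathcal O$, that is, if $D.H<0$. Put $\varepsilon=-1$ if $T=\mathcal O[1]$.

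### Step 1. The numerical form of the statement

Let $\theta\in(0,\pi)$ be the argument of $Z(T)$. Define an ample class $\omega$ and a real class $B$ by
$$
D+iH=B+e^{i\theta}\omega. \tag{1}
$$
For an object $G$ write $e^{-B}\operatorname{ch}(G)=(r,c,d)$. Then $Z(G)=-d+e^{i\theta}\,\omega.c-e^{2i\theta}\,r\omega^2/2$, so
$$
\operatorname{Im}\bigl(e^{-i\theta}Z(G)\bigr)=\sin\theta\cdot\Lambda(G),\qquad\text{where }\ \Lambda(G):=d-r\omega^2/2. \tag{2}
$$
Hence, for nonzero $G$ in the heart, $\beta(G)-\beta(T)$ has the sign of $\Lambda(G)$. The choice of $\theta$ gives $\Lambda(\mathcal O)=0$, that is, $\omega^2=B^2$. Consequently
$$
\Lambda(G)=\operatorname{ch}_2(G)-B.c_1(G),
$$
which depends only on $B$. By (H1),
$$
|x.\omega|\ \ge\ \omega^2\ >\ |\cos\theta|\,\omega^2\qquad\text{whenever }x^2\ge\omega^2. \tag{3}
$$
Taking $x=B$ shows that $D.\omega=B.\omega+\cos\theta\,\omega^2$ has the sign of $B.\omega$. Therefore
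$$
M:=-\varepsilon B\in\mathrm{Pos}.
$$
For a divisor $C$ put
$$
q(C):=\Lambda(\mathcal O(-\varepsilon C))=\tfrac12C^2-M.C,\qquad\text{so that}\qquad (M-C)^2=M^2+2q(C).
$$

**Lemma 1.** *Let $E$ be a $(-1)$-curve. Then $S_E\to T$ is a subobject with $\beta(S_E)\ge\beta(T)$ (resp. $>$) if and only if $q(E)\ge0$ (resp. $>0$).*

*Proof.* Since $\Lambda(\mathcal O)=0$, we have $\Lambda(S_E)=q(E)=-\frac12-M.E$ for both values of $\varepsilon$. So it remains to show that $S_E\to T$ is a subobject when $q(E)\ge0$.

In that case $(M-E)^2\ge M^2$ and $(M-E).M>0$, so $M-E\in\mathrm{Pos}$. By (3),
$$
\varepsilon(-\varepsilon E-D).\omega=(M-E).\omega-\varepsilon\cos\theta\,\omega^2>0 .
$$
Thus $\mathcal O(-E)\in\mathcal T$ if $\varepsilon=1$, and $\mathcal O(E)\in\mathcal F$ if $\varepsilon=-1$. Accordingly, the triangle
$$
\mathcal O(-E)\to\mathcal O\to\mathcal O_E\qquad\text{or}\qquad \mathcal O(E)|_E\to\mathcal O[1]\to\mathcal O(E)[1]
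$$
has all its terms in the heart, and is a short exact sequence there. ∎

The "if" parts of the Theorem hold by the definition of (semi)stability. By Lemma 1, it remains to prove the following.

**Claim.** *If $T$ is not stable (resp. not semistable), then $q(E)\ge0$ (resp. $q(E)>0$) for some $(-1)$-curve $E$.*

### Step 2. The polarization can be changed freely

Keep $B$, and hence $M$, $\Lambda$ and $q$, fixed. Let $(\theta,\omega)$ vary in the connected set
$$
\Sigma=(0,\pi)\times\{\omega\text{ ample}:\ \omega^2=M^2\}.
$$
Through (1), each point of $\Sigma$ defines a divisorial stability condition. Formulas (2) and (3) hold at every point, with the same $\Lambda$.

By (3), $D.\omega$ always has the sign of $B.\omega$, namely $-\varepsilon$. So $T$ stays in the heart. By (2) its phase is always $\theta/\pi$.

**Lemma 2.** *If $T$ is stable (resp. semistable) at one point of $\Sigma$, then it is so at every point.*

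*Proof.* At each point of $\Sigma$, relabel the phases by setting $\mathcal Q(t)=\mathcal P(t+\theta/\pi)$. The slicing $\mathcal Q$ varies continuously. By (2), on nonzero objects of $\mathcal Q(t)$ the functional $\Lambda$ has the sign of $\sin\pi t$.

It suffices to show that the category $\mathcal Q(0)$ is locally constant on $\Sigma$. By symmetry, it is enough to prove $\mathcal Q(0)\subset\mathcal Q'(0)$ for two of these slicings with $d(\mathcal Q,\mathcal Q')<1$.

Let $G\in\mathcal Q(0)$. Its $\mathcal Q'$-phases lie in $(-1,1)$, so there is a triangle
$$
G_+\to G\to G_-,\qquad G_+\in\mathcal Q'((0,1)),\quad G_-\in\mathcal Q'((-1,0]).
$$
The $\mathcal Q$-phases of $G_+$ are $>-1$, and those of $G_-[-1]$ are $<0$. Since $G_+$ is an extension of $G$ by $G_-[-1]$, it lies in $\mathcal Q((-1,0])$. Hence $\Lambda(G_+)\le0$. But $\Lambda>0$ on nonzero objects of $\mathcal Q'((0,1))$, so $G_+=0$.

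Now $G\in\mathcal Q'((-1,0])$, and $\Lambda(G)=0$ excludes factors with phase in $(-1,0)$. Thus $G\in\mathcal Q'(0)$. ∎

### Step 3. A good polarization

**Lemma 3.** *Suppose that $M.E\ge-\frac12$ for every $(-1)$-curve $E$. Then there is an ample class $\omega$ with $\omega^2=M^2$ and*
$$
\frac{(M.\omega)^2}{\omega^2}-M^2<3 .
$$

*Proof.* Let the $E_i$ be the $(-1)$-curves with $M.E_i<0$, and put $a_i=-M.E_i\in(0,\frac12]$. They are pairwise disjoint: otherwise $(E_i+E_j)^2\ge0$ for some $i\ne j$, and (H2) gives $M.(E_i+E_j)>0$. By the Hodge index theorem there are therefore at most $\rho-1\le8$ of them.

Put $P=M-\sum a_iE_i$, so that $P.E_i=0$. For any other integral curve $\Gamma$, the divisor $\Gamma'=\Gamma+\sum(\Gamma.E_i)E_i$ is effective, and
$$
P.\Gamma=M.\Gamma',\qquad \Gamma'^2=\Gamma^2+\sum(\Gamma.E_i)^2 .
$$
Since $\Gamma^2\ge-1$, either $\Gamma'^2\ge0$, or $\Gamma'=\Gamma$ is a $(-1)$-curve other than the $E_i$. In both cases $M.\Gamma'\ge0$. Hence $P$ is nef.

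Finally $P^2=M.P=M^2+\sum a_i^2>0$, so
$$
\frac{(M.P)^2}{P^2}-M^2=\sum a_i^2\le 2 .
$$
Take for $\omega$ the appropriate positive multiple of the ample class $P-\delta K_X$, with $\delta>0$ small. ∎

### Step 4. Discriminants and effective divisors

For a sheaf $F$ of rank $r$, put $\Delta(F)=c_1(F)^2-2r\operatorname{ch}_2(F)$. Twisting by $e^{-B}$ does not change this expression, so $\Delta(F)=c^2-2rd$.

**Lemma 4.** *If $F$ is a torsion-free sheaf of rank $r$ with $\operatorname{End}F=\mathbb C$, then $\Delta(F)\ge r^2-1$.*

*Proof.* A nonzero section of $-K_X$ gives a map $F\otimes K_X\to F$ that is injective but not surjective. A nonzero map $F\to F\otimes K_X$ would therefore give a nonzero, nonsurjective endomorphism of $F$, which is impossible. So $\operatorname{Ext}^2(F,F)=0$ by Serre duality. Riemann–Roch gives $r^2-\Delta(F)=\chi(F,F)\le1$. ∎

**Lemma 5.** *Let $C$ be a nonzero effective divisor with $(M-C).\omega\ge0$ for some ample $\omega$. If $q(C)\ge0$ (resp. $>0$), then $q(E)\ge0$ (resp. $>0$) for some $(-1)$-curve $E$.*

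*Proof.* We use induction on the number of components of $C$, counted with multiplicity. Since $(M-C)^2\ge M^2>0$, we have $M-C\in\mathrm{Pos}$. Also
$$
C.M+C.(M-C)=-2q(C)\le0,
$$
so (H2) forces $C^2<0$. Hence some component $E$ of $C$ has $C.E\le-1$. Then $E^2<0$, so $E$ is a $(-1)$-curve. The divisor $C'=C-E$ is effective and $C'.E\le0$, so
$$
q(C)=q(C')+q(E)+C'.E\le q(C')+q(E).
$$
If $E$ does not satisfy the required inequality, then $q(C')>0$. In particular $C'\ne0$, and the induction hypothesis applies to $C'$. ∎

### Step 5. Proof of the Claim

Suppose that $T$ is not stable (resp. not semistable). We may assume $q(E)\le0$, that is, $M.E\ge-\frac12$, for every $(-1)$-curve $E$, since otherwise we are done.

Choose $\omega$ as in Lemma 3. By Lemma 2 we may work at the point $(\pi/2,\omega)\in\Sigma$. There
$$
Z(G)=-\Lambda(G)+i\,\omega.c,\qquad Z(T)=i\,M.\omega .
$$

If $T=\mathcal O$, choose a stable subobject $F\subset\mathcal O$ of phase $\phi^+(T)$. If $T=\mathcal O[1]$, choose a stable quotient $\mathcal O[1]\to F[1]$ of phase $\phi^-(T)$. By $(*)$, in both cases $F$ is a nonzero torsion-free sheaf. Since $F$ is stable and $T$ is not, $\operatorname{End}F=\mathbb C$ and $F\not\cong\mathcal O$.

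Write $e^{-B}\operatorname{ch}(F)=(r,c,d)$. Then
$$
\Lambda(F)\ge0\ \ (\text{resp. }>0),\qquad\qquad 0\le\varepsilon\,\omega.c\le M.\omega. \tag{4}
$$
The first statement holds because $\phi^-(T)\le\frac12\le\phi^+(T)$, with strict inequalities if $T$ is not semistable. The second holds because $\operatorname{Im}Z$ is additive and nonnegative on the heart.

The inequality $\Lambda(F)\ge0$ says that $2d\ge rM^2$. Now Lemma 4, (H1), (4) and Lemma 3 give
$$
r^2-1\ \le\ c^2-2rd\ \le\ \frac{(\omega.c)^2}{\omega^2}-r^2M^2\ \le\ \frac{(M.\omega)^2}{\omega^2}-M^2\ <\ 3 .
$$
Hence $r=1$.

The line bundle $F^{\vee\vee}$ has a nonzero map to $\mathcal O$ if $\varepsilon=1$, and a nonzero map from $\mathcal O$ if $\varepsilon=-1$. So $F\cong I_W\otimes\mathcal O(-\varepsilon C)$ for an effective divisor $C$ and a finite subscheme $W$. Thus
$$
c=\varepsilon(M-C),\qquad \Lambda(F)=q(C)-\operatorname{length}W .
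$$
If $C=0$, then (4) forces $W=\emptyset$ and $F\cong\mathcal O$, which is excluded. So $C\ne0$. By (4), we have $(M-C).\omega\ge0$ and $q(C)\ge0$ (resp. $>0$). Lemma 5 now proves the Claim, and with it the Theorem. ∎
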